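\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{asp}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\title{A Single Diffraction Order Determines a Periodic Layer:\\ Far Field Uniqueness for Periodic Media and Their Local Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the determination of a penetrable bi-periodic layer in $\R^3$ from propagating waves at one frequency. We prove that the specular reflection coefficient, known for an arbitrarily small open set of incident directions, determines a lossless layer lying on a mirror up to a horizontal translation and a half-turn. The refractive index is only bounded, and the periods are unknown and may be arbitrarily small compared with the wavelength. The one structural hypothesis is that the layer is not a finite superposition of line gratings. A free standing array of inclusions is determined in the same way, up to translation and inversion, by its zeroth order transmission coefficient. For inclusions made of a generic absorbing material, the modulus of that coefficient suffices. The proof recovers the evanescent information from the branching of the data at the complex Rayleigh anomalies. We then show that, if the layer carries a local perturbation, the reflected far field in a limited aperture determines both the unknown background and the perturbation, with no ambiguity and no structural hypothesis.
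\end{abstract}

\section{Introduction}

Gratings, metasurfaces and arrays of nanostructures are usually inspected with waves that are emitted and recorded many wavelengths away from them. The mathematical theory of these inverse problems asks for much more. The differential sampling method of Haddar and Nguyen \cite{HN} and of Cakoni, Haddar and Nguyen \cite{CHN}, which locates defects in an unknown periodic layer and is the starting point of this work, is justified with all the Rayleigh coefficients of the scattered fields as data. All but finitely many of these belong to evanescent waves. Near field data are also used for defects in infinite layers in \cite{BHJ}, \cite{Fur}, \cite{KoL}, and in the uniqueness theorems for periodic surfaces \cite{Kir}, \cite{XHZZ} and for indices that depend on one variable \cite{HYZ}. We refer to \cite{ChH} for recent work on bounded bi-periodic indices. The recent solution of the smooth Calder\'on problem on a boundary patch \cite{OAI} likewise needs a Dirichlet-to-Neumann operator. For a bounded scatterer the distinction does not affect uniqueness: the far field determines the near field by Rellich's lemma, and it determines the index by the theorem of Nachman, Novikov and Ramm \cite{Nac}, \cite{Nov}, \cite{Ram}. A periodic layer, on the other hand, sends only finitely many diffraction orders to infinity. If its periods are small enough, it sends only the zeroth one, exactly as a stratified film does. To our knowledge, it was not known whether such data at one frequency can determine a general periodic medium. This is the uniqueness question behind angle resolved scatterometry, and we answer it here for the Helmholtz equation.

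More precisely, let $n\in L^\infty(\R^3)$ be periodic in the first two variables and equal to one outside a slab, and fix any wave number $k>0$. We use plane waves coming from above with directions in an arbitrarily small open set, and for each of them we record one number, the amplitude of the zeroth diffraction order. Suppose that $n-1$ is a constant multiple of a real function and is not a finite sum of line gratings. For a layer on a mirror, we show that the reflected amplitude determines $n$, including its periods, up to a horizontal translation and a half-turn. For a free standing array of inclusions, which is the geometry of \cite{CHN}, the transmitted amplitude determines $n$ up to a translation and the inversion $x\mapsto -x$. These transformations leave the data unchanged. For inclusions of a generic absorbing material the phase of the data is not needed. These statements form Theorem \ref{main}. In each of them a scalar function of two variables determines a bounded measurable function of three. We then return to the problem of \cite{CHN}, a local defect in an unknown periodic background. Theorem \ref{defect} shows that the reflected far field determines the background and the defect completely. The layer is not truncated, the defect may be buried in the background, and there is no condition on the sign of the contrast or on transmission eigenvalues.

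The method is to continue the data to complex directions of incidence. Each evanescent order produces a branch curve there, its complex Rayleigh anomaly. We show that the iterated jumps of the data around these curves, evaluated at infinity, give all the principal minors of a Toeplitz matrix formed from the Fourier transform of $n$. A theorem of Loewy \cite{Loe} and the distribution of zeros of entire functions then recover $n$ from the minors. Several ingredients have classical sources. Large complex wave vectors go back to Faddeev \cite{Fad} and Sylvester and Uhlmann \cite{SU}, and for periodic operators to Thomas \cite{Tho}. Averaged potentials appear at infinity of complex Fermi surfaces in the work of B\"attig, Kn\"orrer and Trubowitz \cite{BKT}, and Lemma \ref{mean} is an analogue of this. The idea that multiple scattering carries the phases of products of Fourier coefficients is familiar in crystallography \cite{Lip}.

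The next section states the direct and inverse problems. In Section 3 we continue the data analytically and compute its jumps. Section 4 solves the resulting problem on principal minors and proves the main theorem. The last section treats local perturbations.

\section{Formulation of the Problem}

\subsection{The Direct Scattering Problem}

We write $x=(\ol x,s)\in\R^2\times\R$ and fix $k>0$. The dot product of complex vectors is bilinear. A \emph{periodic layer} is a complex valued function $n\in L^\infty(\R^3)$ that is periodic in $\ol x$ with respect to a lattice $\Gamma\subset\R^2$ and equals one for $|s|>h$, for some $h>0$. With $\Gamma^*$ the dual lattice, we set
\[
q:=k^2(n-1)=\sum_{m\in\Gamma^*}q_m(s)e^{\ii m\cdot\ol x},\qquad q_m:=0\ \text{ for } m\in\R^2\setminus\Gamma^* .
\]
Let $\xi\in\R^2$ satisfy $|\xi+j|\neq k$ for all $j\in\Gamma^*$. The \emph{physical} roots of
\begin{equation}\label{gamma}
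\gamma_j^2=(\xi+j)\cdot(\xi+j)-k^2
\end{equation}
are those in $(0,\infty)\cup-\ii(0,\infty)$. For $|\xi|<k$, the function $e^{\ii\xi\cdot\ol x+\gamma_0s}$ is a plane wave coming from above. The corresponding total field
\begin{equation}\label{field}
u(x)=\sum_{j\in\Gamma^*}u_j(s)e^{\ii(\xi+j)\cdot\ol x}
\end{equation}
solves $\Delta u+k^2nu=0$ with the Rayleigh radiation condition: on each side of the slab, $u_j-\delta_{j0}e^{\gamma_0s}$ is a multiple of $e^{-\gamma_j|s|}$. In particular
\[
u_0(s)=e^{\gamma_0s}+r\,e^{-\gamma_0s}\quad(s>h),\qquad u_0(s)=t\,e^{\gamma_0s}\quad(s<-h).
\]
The numbers $r=r(\xi)$ and $t=t(\xi)$ are the zeroth order reflection and transmission coefficients. If the nonzero vectors of $\Gamma^*$ are longer than $2k$, all other orders are evanescent.

We use the Lippmann--Schwinger form of this problem. Equip $\mathcal H:=\ell^2(\Gamma^*;L^2(-h,h))$ with the bilinear pairing $\pair uv=\sum_j\int u_jv_j\dd s$. Multiplication by $q$ acts on $\mathcal H$ by $(qu)_j=\sum_lq_{j-l}u_l$, with norm at most $\|q\|_\infty$. Let $G$ be the diagonal operator whose $j$-th block $G_j$ has the kernel
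\[
\frac{e^{-\gamma_j|s-s'|}}{2\gamma_j},
\]
and let $\varphi_j^\pm\in\mathcal H$ have $j$-th component $e^{\pm\gamma_js}$ and all other components zero. The scattering problem is equivalent to $(1-Gq)u=\varphi_0^+$. When $1-Gq$ is invertible we put $W:=(1-Gq)^{-1}$ and $T:=qW$, and then
\begin{equation}\label{rt}
r=\frac{\pair{\varphi_0^+}{T\varphi_0^+}}{2\gamma_0},\qquad
t=1+\frac{\pair{\varphi_0^-}{T\varphi_0^+}}{2\gamma_0}.
\end{equation}
By Lemma \ref{cont} below, $1-Gq$ is invertible for all real $\xi$ outside a closed set of measure zero. Equalities between data are always understood outside such sets.

A \emph{layer on a mirror} occupies $s>0$, with a Dirichlet ($\mu=-1$) or Neumann ($\mu=1$) condition on $s=0$. We identify it with its even extension in $s$. Its total field is $u(\ol x,s)+\mu u(\ol x,-s)$, so its specular reflection coefficient is $r+\mu t=\mu(t+\mu r)$. We can therefore treat both geometries together by studying
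\[
g:=t+\mu r,\qquad \mu\in\{0,1,-1\},
\]
where $\mu=0$ corresponds to transmission through a free standing layer.

\subsection{The Inverse Problem}

Let $U$ be a nonempty open subset of $\{\xi\in\R^2:|\xi|<k\}$. The inverse problem is to determine $n$ from $g|_U$, or from $|g|$ on $U$. The lattice is not given.

Some transformations cannot be detected. A horizontal translation of $n$ conjugates $T$ by a diagonal matrix of phases and changes neither $r$ nor $t$. A vertical translation amounts to multiplying $\varphi_0^+$ and $\varphi_0^-$ by reciprocal constants and does not change $t$. The inversion $x\mapsto-x$ transposes $T$ and exchanges $\varphi_0^+$ with $\varphi_0^-$. It preserves $t$, and it preserves $r$ if $n$ is even in $s$, in which case it is the half-turn $\ol x\mapsto-\ol x$.

\begin{asp}\label{A1}
There is $\vartheta\in\R$ such that $e^{-\ii\vartheta}(n-1)$ is real valued.
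\end{asp}

This covers all lossless layers and all structures made of one homogeneous absorbing material. Some restriction on complex indices is necessary. Indeed, if the set
\[
S:=\{m\neq0:\ q_m\not\equiv0\}
\]
lies in an open half-plane bounded by a line through the origin, then $q$ is triangular on $\mathcal H$, and $r$ and $t$ depend only on $q_0$. Under Assumption \ref{A1} we have $S=-S$.

\begin{asp}\label{A2}
The set $S$ is not contained in finitely many lines through the origin.
\end{asp}

In other words, $n$ is not a finite sum of periodic functions that are each constant in some horizontal direction. The next lemma shows that this holds for arrays of particles, for pillars on a film and for perforated membranes. By a cell we mean the product of a period parallelogram with $\R$.

\begin{lemma}\label{array}
Suppose that $n$ coincides with a function $n_*(s)$ near the boundary of some cell, but not almost everywhere. Then Assumption \ref{A2} holds.
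\end{lemma}

\begin{proof}
Otherwise a finite product of horizontal directional derivatives annihilates $n-n_*$. It then annihilates the restriction of $n-n_*$ to the cell, extended by zero. This function has compact support, so taking the Fourier transform shows that it vanishes.
\end{proof}

When $n_*=1$ we call $n$ an \emph{array of inclusions}. The backgrounds in \cite{CHN} are of this type.

\section{The Zeroth Diffraction Order at Complex Directions}

We shall compare two layers $n$ and $\wt n$ with a common $h$ and possibly different lattices. Objects attached to the second carry a tilde. Put $\cI:=\Gamma^*\cup\wt\Gamma^*$. The complex Rayleigh anomalies are the conics
\[
Z_j:=\{\xi\in\C^2:(\xi+j)\cdot(\xi+j)=k^2\},\qquad j\in\cI .
\]
They are smooth, irreducible and distinct. On a bounded set of $\xi$, the right side of \eqref{gamma} has positive real part for all but finitely many $j$. Hence the family $(Z_j)$ is locally finite, and its complement $X$ in $\C^2$ is open and connected.

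Let $\cS$ be the set of pairs $\sigma=(\xi,(\gamma_j)_{j\in\cI})$ such that $\xi\in X$, \eqref{gamma} holds, and $\Re\gamma_j>0$ for all but finitely many $j$. It is a covering space of $X$, and thus a complex manifold. For a finite set $I\subset\cI$, let $\sigma^I$ be obtained from $\sigma$ by changing the sign of $\gamma_j$ for $j\in I$. We write $\sigma^j$ for $\sigma^{\{j\}}$.

The formulas of Section 2.1 define $G$ and $\varphi_j^\pm$ on $\cS$. The blocks $G_j$ are compact and holomorphic, and their norms tend to zero locally uniformly as $j\to\infty$. Thus $G$ is a holomorphic family of compact operators. We first find points where it is small.

\begin{lemma}\label{far}
Let $w\in\R^2$ be a unit vector and let $F\subset\cI$ be finite with $0\in F$. There are a sequence $\tau\to+\infty$ and points $\sigma_\tau\in\cS$ over $\xi=\ii\tau w$ such that, with $\beta:=(\tau^2+k^2)^{1/2}$,
\begin{equation}\label{asym}
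\gamma_0=\ii\beta,\qquad\gamma_j=\ii\beta+w\cdot j+O(\tau^{-1})\quad(j\in F),
\end{equation}
and $\|G(\sigma_\tau^I)\|=O(\tau^{-1/2})$ for every $I\subset F$. In particular $W\to1$ and $T\to q$ in norm along $\sigma_\tau^I$.
\end{lemma}

\begin{proof}
We have $\gamma_j^2=|j|^2-\beta^2+2\ii\tau\,w\cdot j$. The number of $j\in\cI$ with $|w\cdot j|\le1$ and $N-1\le|j|\le N+2$ is bounded independently of $N$. So there is $\delta>0$ such that each interval $[N,N+1]$ contains a point $\beta$ at distance at least $\delta$ from all $|j|$ with $|w\cdot j|\le1$. For these $\beta$ we get $|\gamma_j|^2\ge\min(\delta,2)\,\tau$ for all $j\in\cI$. For $j\in F$ take the root close to $\ii\beta$, which satisfies \eqref{asym}. For $j\notin F$ take a root with $\Re\gamma_j\ge0$. At $\sigma_\tau^I$ the real parts of all the roots are bounded below by a constant, so the kernel of $G_j$ is bounded by $C/|\gamma_j|$.
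\end{proof}

\begin{lemma}\label{cont}
The manifold $\cS$ is connected, and $1-Gq$ is invertible outside a proper analytic subset of $\cS$. If $\cS^\circ$ is the complement of finitely many proper analytic subsets, then a holomorphic function on $\cS^\circ$ is determined by its values at the physical points over $U$.
\end{lemma}

\begin{proof}
Given $j$, choose a point of $Z_j$ that lies on no other conic, and a small complex disc transversal to $Z_j$ there. Continuation along the boundary of the disc changes the sign of $\gamma_j$ and of no other root. Since $X$ is connected, every $\sigma$ can be joined to $\sigma^j$. Two points of a fiber differ by finitely many signs, so $\cS$ is connected.

As $Gq$ is compact and holomorphic, the set where $1-Gq$ is not invertible is locally the zero set of a finite determinant. It is not all of $\cS$, by Lemma \ref{far}. Finally, $\cS^\circ$ is connected, and a holomorphic function that vanishes on a subset of $\R^2$ of positive measure vanishes on any ball of $\C^2$ in its domain that contains this subset. This shows that the exceptional real $\xi$ form a null set, and it proves the last assertion.
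\end{proof}

Thus $r$, $t$ and $g$ extend by \eqref{rt}, and each is determined by its restriction to $U$. To describe the jumps of $g$, we introduce
\[
Q_m(z):=\int_\R q_m(s)e^{-zs}\dd s,\qquad c_m(w):=Q_m(w\cdot m).
\]
For a finite nonempty set $E\subset\R^2$ we define the \emph{cycle sum}
\[
H(E;w):=\sum_{\pi}\ \prod_{j\in E}c_{j-\pi(j)}(w),
\]
where $\pi$ runs over the permutations of $E$ that consist of a single cycle of length $|E|$. It is invariant under translations of $E$, and it equals $c_0$ if $|E|=1$. The following is the main analytic step. The set $P$ in it will be empty except when we deal with intensities.

\begin{theorem}\label{jump}
Let $E,P\subset\cI$ be finite, with $0\in E$, and put $J:=E\setminus\{0\}$. Let $\sigma_\tau$ be given by Lemma \ref{far} with $F=E\cup P$. Then
\begin{equation}\label{lim}
\lim_{\tau\to\infty}(2\ii\beta)^{|E|}\sum_{I\subset J}(-1)^{|I|}\log g\big((\sigma_\tau^P)^I\big)=(-1)^{|E\cap P|}H(E;\pm w),
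\end{equation}
with $+w$ if $0\notin P$ and $-w$ if $0\in P$. Here $g\to1$ and $\log$ is the principal branch.
\end{theorem}

\begin{proof}
If $J\not\subset\Gamma^*$, both sides vanish: $g$ does not depend on $\gamma_j$ for $j\notin\Gamma^*$, and a cycle through $0$ with nonzero product stays in $\Gamma^*$. So let $J\subset\Gamma^*$. Replacing $P$ by $P\setminus J$ multiplies both sides by $(-1)^{|J\cap P|}$, so we may also assume $P\cap J=\emptyset$. Put $\sigma:=\sigma_\tau^P$ and $\ell:=|J|$. Quantities without argument are evaluated at $\sigma$.

Changing the sign of $\gamma_j$ subtracts $\cosh(\gamma_j(s-s'))/\gamma_j$ from the kernel of $G_j$. Hence
\begin{equation}\label{K}
G(\sigma^I)=G-K_I,\qquad K_I:=\sum_{j\in I}K_j,\qquad
K_j:=\frac{\varphi_j^+\pair{\varphi_j^-}{\cdot}+\varphi_j^-\pair{\varphi_j^+}{\cdot}}{2\gamma_j}.
\end{equation}
Since $1-Gq+K_Iq=(1+K_IT)(1-Gq)$, we obtain
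\begin{equation}\label{res}
W(\sigma^I)=W(1+K_IT)^{-1},\qquad T(\sigma^I)=T(1+K_IT)^{-1}.
\end{equation}
For $\varepsilon\in\C^J$ define
\[
b(\varepsilon):=\frac1{2\gamma_0}\Big\langle\varphi_0^-+\mu\varphi_0^+,\ T\Big(1+\sum_{j\in J}\varepsilon_jK_jT\Big)^{-1}\varphi_0^+\Big\rangle .
\]
Then $g(\sigma^I)=1+b(\mathbf 1_I)$, where $\mathbf 1_I$ is the indicator vector of $I$. By Lemma \ref{far}, $T$ and the vectors $\varphi_j^\pm$, $j\in E$, are bounded, and $\|K_j\|=O(\tau^{-1})$. So for some fixed $\delta>0$ the function $b$ is holomorphic and $O(\tau^{-1})$ on the polydisc $|\varepsilon_j|\le\delta\tau$. There $\log(1+b)-b=O(\tau^{-2})$.

Expand $\log(1+b)$ in powers of $\varepsilon$. The alternating sum over $I$ annihilates each monomial that omits a variable, and sends every other monomial to $(-1)^\ell$. By Cauchy's estimates, the monomials of degree greater than $\ell$ contribute $O(\tau^{-\ell-2})$. So does the coefficient of $\prod_j\varepsilon_j$ in $\log(1+b)-b$. The coefficient of $\prod_j\varepsilon_j$ in $b$ is given by the Neumann series. The sum in \eqref{lim} is therefore
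\begin{equation}\label{paths}
\frac1{2\gamma_0}\sum_{(j_1,\dots,j_\ell)}\pair{\varphi_0^-+\mu\varphi_0^+}{TK_{j_1}T\cdots K_{j_\ell}T\varphi_0^+}+O(\tau^{-\ell-2}),
\end{equation}
where $(j_1,\dots,j_\ell)$ runs over the orderings of $J$.

Suppose that $0\notin P$. From $T\to q$, \eqref{asym} and the Riemann--Lebesgue lemma we get, for $j,l\in E$,
\begin{equation}\label{born}
\pair{\varphi_j^\mp}{T\varphi_l^\pm}\to c_{j-l}(\pm w),\qquad \pair{\varphi_j^\pm}{T\varphi_l^\pm}\to0 .
\end{equation}
Insert \eqref{K} in \eqref{paths} and read each product from right to left. It tends to zero unless we take the term $\varphi_j^+\pair{\varphi_j^-}{\cdot}$ in every $K_j$ and the vector $\varphi_0^-$ on the left. Since $\gamma_j/(\ii\beta)\to1$, the limit in \eqref{lim} is
\[
\sum_{(j_1,\dots,j_\ell)}c_{0-j_1}(w)\,c_{j_1-j_2}(w)\cdots c_{j_\ell-0}(w)=H(E;w).
\]
If $0\in P$, then $\gamma_0=-\ii\beta$, and $\varphi_0^+$ and $\varphi_0^-$ exchange their roles in \eqref{born}. The other term of each $K_j$ now survives, and the limit is $-H(E;-w)$.
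\end{proof}

The cycle sums involve the horizontal mean $q_0$ only through its integral. We recover $q_0$ by going to infinity in a different way.

\begin{lemma}\label{mean}
If $r=\wt r$ on $U$, then $q_0=\wt q_0$. The same holds for two layers on a mirror with $g=\wt g$ on $U$.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $\kappa^2>\max(\|q\|_\infty,\|\wt q\|_\infty)$. For large $a>0$ let $\xi=(a,\ii\tau)$ with $\tau=(a^2-k^2-\kappa^2)^{1/2}$. Writing $j=(j_1,j_2)$, we have
\[
\gamma_j^2=\kappa^2+j_1(j_1+2a)+j_2^2+2\ii\tau j_2 .
\]
Choose $\delta>0$ with $|j|\ge2\delta$ for all nonzero $j\in\cI$. As in Lemma \ref{far}, there are $\delta'>0$ and a sequence $a\to\infty$ such that $|j_1+2a|\ge\delta'$ whenever $j\in\cI$ and $|j_2|<\delta$. For such $j\ne0$ we have $|j_1(j_1+2a)|\ge a\min(\delta,\delta')$. If $|j_2|\ge\delta$, then $|\gamma_j|^2\ge2\tau\delta$. Thus $\inf_{j\ne0}|\gamma_j|\to\infty$.

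Take $\gamma_0=\kappa$ and $\Re\gamma_j\ge0$ for $j\neq0$. Then $G$ converges in norm to the single block $G_0$, and $\|G_0\|\le\kappa^{-2}$. By the Neumann series, $r$ and $t$ converge to the coefficients $r_0$ and $t_0$ of the one dimensional problem
\[
y''+q_0y=\kappa^2y,\qquad y=e^{\kappa s}+r_0e^{-\kappa s}\ \ (s>h),\qquad y=t_0e^{\kappa s}\ \ (s<-h).
\]
By Lemma \ref{cont}, $r|_U$ determines $r_0$ for all large $\kappa$. It therefore determines the meromorphic Weyl function $y'(h)/y(h)$ of $q_0$ on $(-\infty,h]$. On a mirror, $g|_U$ determines $r_0+\mu t_0$. Using the solution $y(s)+\mu y(-s)$, this gives the Weyl function at $h$ of the problem on $[0,h]$ with the given condition at $0$. In both cases we conclude by the Borg--Marchenko theorem, which states that the Weyl function determines the potential; see \cite{BPW} for complex potentials.
\end{proof}

\section{The Analysis of the Cycle Sums}

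We now show that the cycle sums determine $n$, apart from its horizontal mean, up to translation and inversion. We use two classical results.

\begin{theorem}[Loewy \cite{Loe}]\label{loewy}
Let $C$ and $\wt C$ be matrices over a field, with rows and columns indexed by a finite set $E$, $|E|\ge4$, and with equal corresponding principal minors of all orders. Assume that $C$ is irreducible and that, for each partition $E=Y\cup Y'$ with $|Y|,|Y'|\ge2$, at least one of the blocks $C[Y,Y']$, $C[Y',Y]$ has rank at least two. Then $\wt C=DCD^{-1}$ or $\wt C=DC^{\mathsf T}D^{-1}$ for an invertible diagonal matrix $D$.
\end{theorem}

\begin{theorem}[Titchmarsh, Cartwright; see \cite{Lev}, Lecture 17]\label{zeros}
Let $Q(z)=\int f(s)e^{-zs}\dd s$, where $f\in L^1(\R)$ and the convex hull of the support of $f$ has length $L\in(0,\infty)$. Then $Q$ has $LR/\pi+o(R)$ zeros in $|z|\le R$, counted with multiplicity. For every $\delta>0$, only $o(R)$ of them satisfy $|\Re z|>\delta|z|$.
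\end{theorem}

Parametrize the conic $w\cdot w=1$ by $w=\big(\frac{\rho+\rho^{-1}}2,\frac{\rho-\rho^{-1}}{2\ii}\big)$, with $\rho\in\C\setminus\{0\}$. Real unit vectors correspond to $|\rho|=1$. If we identify $m\in\R^2$ with $m_1+\ii m_2\in\C$, then
\begin{equation}\label{jouk}
w\cdot m=\tfrac12\big(\ol m\rho+m\rho^{-1}\big).
\end{equation}
We regard the $c_m$ as elements of the field $\mathbb K$ of meromorphic functions of $\rho\in\C\setminus\{0\}$. For $m\neq0$ the map \eqref{jouk} is onto $\C$, so $c_m\ne0$ in $\mathbb K$ exactly when $m\in S$.

\begin{lemma}\label{collinear}
Let $j,j',l,l'\in\R^2$ be distinct and suppose that $c_{j-l}\,c_{j'-l'}=c_{j-l'}\,c_{j'-l}\neq0$ in $\mathbb K$. Then the four points are collinear.
\end{lemma}

\begin{proof}
Let $m\in S$. The map \eqref{jouk} sends $|\rho|>1$ conformally onto the complement of a segment and is asymptotic to $\ol m\rho/2$. By Theorem \ref{zeros}, the number of zeros of $c_m$ in $1<|\rho|\le R$ is asymptotic to a positive multiple of $R$. All but $o(R)$ of them lie in any given double sector around the line $\ii m\R$. Comparing the zeros of the two products, we find that the sets of lines
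\[
\{\R(j-l),\ \R(j'-l')\}\qquad\text{and}\qquad\{\R(j-l'),\ \R(j'-l)\}
\]
coincide. If $j-l\parallel j-l'$ and $j'-l'\parallel j'-l$, then $j$ and $j'$ lie on the line through $l$ and $l'$. Otherwise $j-l\parallel j'-l$ and $j'-l'\parallel j-l'$, and then $l$ and $l'$ lie on the line through $j$ and $j'$.
\end{proof}

For the next two lemmas let $n$ satisfy Assumptions \ref{A1} and \ref{A2}, and let $\Lambda$ be the lattice generated by $S$. We join $j,l\in\Lambda$ by an edge when $j-l\in S$. This gives a connected graph. For $E\subset\Lambda$ put $C_E:=(c_{j-l})_{j,l\in E}$.

\begin{lemma}\label{exhaust}
The lattice $\Lambda$ is an increasing union of finite connected sets $E\ni0$ for which $C_E$ satisfies the hypotheses on $C$ in Theorem \ref{loewy}.
\end{lemma}

\begin{proof}
Choose independent vectors $a,b\in S$ and let $\Pi:=\{0,a,a+b,b\}$, which is a cycle of the graph. Exhaust $\Lambda$ by finite connected sets $N\ni0$, and take $E:=N+\Pi$ with the induced graph.

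We claim that $E$ is connected, and remains so if we remove either one vertex or all the edges that lie on one line. Indeed, each parallelogram $j+\Pi$ loses at most one vertex or one side, so what remains of it is connected. If $j$ and $j+m$ are adjacent in $N$, their parallelograms are joined by the four edges $\{l,l+m\}$, $l\in j+\Pi$. At most two of these contain a given vertex, and they do not all lie on one line. This proves the claim. In particular $C_E$ is irreducible.

Suppose that $C_E[Y,Y']$ has rank at most one for a partition with $|Y|,|Y'|\ge2$. Its nonzero entries then fill a rectangle $Y_0\times Y_0'$. They correspond to the edges between $Y$ and $Y'$, so the rectangle is not empty. If $Y_0$ or $Y_0'$ is a single vertex, removing that vertex disconnects $E$. Otherwise Lemma \ref{collinear}, applied to the $2\times2$ minors of the rectangle, shows that $Y_0\cup Y_0'$ lies on a line. Removing the edges on that line disconnects $E$. Both cases contradict the claim.
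\end{proof}

\begin{lemma}\label{rigid}
Let $\wt n$ satisfy Assumption \ref{A1}. Suppose that $H(E;w)=\wt H(E;w)$ for all finite $E\subset\cI$ containing $0$ and all real unit vectors $w$. Then there are $y\in\R^3$, a sign and a function $f$ such that
\begin{equation}\label{concl}
\wt n(x)=n(\pm x+y)+f(s).
\end{equation}
\end{lemma}

\begin{proof}
The cycle sums agree on $|\rho|=1$, hence in $\mathbb K$.

\emph{Step 1: the moduli.} For $m\ne0$, the set $E=\{0,m\}$ gives $Q_m(z)Q_{-m}(-z)=\wt Q_m(z)\wt Q_{-m}(-z)$ for all $z$. By Assumption \ref{A1}, $|Q_{-m}(-z)|=|Q_m(z)|$ for $z\in\ii\R$, and likewise for $\wt Q_m$. Hence
\begin{equation}\label{mod}
|\wt Q_m|=|Q_m|\quad\text{on }\ii\R .
\end{equation}
In particular $\wt S=S$ and $\Lambda\subset\Gamma^*\cap\wt\Gamma^*$.

\emph{Step 2: reduction to a character.} Decomposing permutations into cycles gives, for finite $E\subset\Lambda$,
\[
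\det C_E=\sum_{\text{partitions of }E}\ \ \prod_{\text{blocks }E'}(-1)^{|E'|-1}H(E').
\]
Each block can be translated within $\Lambda$ so as to contain $0$. Thus $C_E$ and $\wt C_E$ have the same principal minors. We apply Theorem \ref{loewy} over $\mathbb K$ to the sets of Lemma \ref{exhaust}. One of its two alternatives holds for infinitely many of them. Replacing $n(x)$ by $n(-x)$ replaces $c_m$ by $c_{-m}$ and so transposes $C_E$. We may therefore assume that it is the first alternative.

Since $E$ is connected, the diagonal matrix is unique once its entry at $0$ is set equal to $1$. The diagonal matrices thus fit together into a function $d:\Lambda\to\mathbb K\setminus\{0\}$ with $d(0)=1$ and $\wt c_{j-l}=d(j)c_{j-l}/d(l)$. For $m\in S$ and $l\in\Lambda$ this gives
\begin{equation}\label{char}
\frac{d(l+m)}{d(l)}=d(m)=\frac{\wt Q_m(w\cdot m)}{Q_m(w\cdot m)} .
\end{equation}
As $S=-S$ generates $\Lambda$, the map $d$ is a group homomorphism.

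\emph{Step 3: the functions $d(m)$ have no zeros or poles.} Suppose that one of them has a zero or a pole at $\rho_0\neq0$. The order of $d(m)$ at $\rho_0$ is then a nonzero additive function of $m\in\Lambda$, so its kernel lies on one line. Let $m\in S$ be off that line. By \eqref{jouk} and \eqref{char}, $d(m)$ is invariant under $\rho\mapsto m/(\ol m\rho)$. Therefore $m/(\ol m\rho_0)$ is also a zero or a pole of $d(m)$. It is then a zero or a pole of $d(e_1)$ or of $d(e_2)$, where $e_1,e_2$ is a basis of $\Lambda$. By Assumption \ref{A2} we obtain infinitely many such points on the circle $|\rho|=1/|\rho_0|$. This is impossible for two nonzero meromorphic functions.

\emph{Step 4: the character is a translation.} Let $m\in S$. By Step 3, the entire functions $Q_m$ and $\wt Q_m$, which are of exponential type, have the same zeros. Hadamard's factorization theorem gives $\wt Q_m(z)=\chi_me^{a_mz}Q_m(z)$, and \eqref{mod} gives $|\chi_m|=1$ and $a_m\in\R$. Taking products, we get
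\[
d(m)=\chi(m)e^{w\cdot v(m)},\qquad|\chi(m)|=1,\quad v(m)\in\R^2,
\]
for all $m\in\Lambda$. This representation is unique, so $\chi$ and $v$ are homomorphisms. Thus $\chi(m)=e^{\ii m\cdot\ol y}$ for some $\ol y\in\R^2$, and $v$ extends to a linear map of $\R^2$. Every $m\in S$ is an eigenvector of $v$. There are more than two such directions, so $v(m)=y_3m$ for some $y_3\in\R$. We conclude that $\wt q_m(s)=e^{\ii m\cdot\ol y}q_m(s+y_3)$ for all $m\ne0$, which is \eqref{concl}.
\end{proof}

We can now prove the main result. Recall from Lemma \ref{array} that arrays of inclusions satisfy Assumption \ref{A2} automatically.

\begin{theorem}\label{main}
Let $k>0$ and let $U\subset\{|\xi|<k\}$ be open and nonempty. Let $n$ and $\wt n$ be periodic layers, with arbitrary lattices, that satisfy Assumption \ref{A1}, and let $n$ satisfy Assumption \ref{A2}.
\begin{enumerate}
\item[(i)] If the layers lie on the same mirror and their specular reflection coefficients agree on $U$, then $\wt n(\ol x,s)=n(\pm\ol x+\ol y,s)$ for some $\ol y\in\R^2$ and some sign.
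\item[(ii)] If $t=\wt t$ on $U$, then \eqref{concl} holds. If moreover both layers are arrays of inclusions, then $\wt n(x)=n(\pm x+y)$.
\item[(iii)] Let both layers be arrays of inclusions that satisfy Assumption \ref{A1} with the same $\vartheta$, and let $\vartheta/\pi$ be irrational. Then the conclusions of (i) and (ii) hold when only the moduli of the respective coefficients agree on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i) and (ii), Lemma \ref{cont} gives $g=\wt g$ wherever both are defined on $\cS$. Theorem \ref{jump} with $P=\emptyset$ shows that the cycle sums agree, and Lemma \ref{rigid} gives \eqref{concl}.

On a mirror, all $q_m$ and $\wt q_m$ are even and compactly supported. Comparing their supports for one $m\in S$ shows that $y_3=0$. Taking horizontal means in \eqref{concl} and using Lemma \ref{mean}, we get $f=0$. This proves (i).

For two arrays of inclusions, each of the functions $\wt n(x)$ and $n(\pm x+y)$ equals one near a grid of vertical planes. Some plane of the first grid crosses some plane of the second. Both functions equal one near the vertical line of intersection, so $f=0$. This proves (ii).

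For (iii), shrink $U$ so that it meets no conic $Z_j$ and the set $P:=\{j\in\cI:|\xi+j|<k\}$ does not depend on $\xi\in U$. Note that $0\in P$. Let $g^*$ and $H^*$ belong to the layer $\ol{n(-\ol x,s)}$, whose coefficients are $\ol{q_m}$. At a physical point $\sigma$ over $U$, complex conjugation changes the sign of $\gamma_j$ exactly for $j\in P$. Hence
\[
|g(\sigma)|^2=g(\sigma)\,g^*(\sigma^P).
\]
The right side is holomorphic outside a proper analytic subset of $\cS$, so by Lemma \ref{cont} it is the same for both layers. Applying Theorem \ref{jump} to each factor, we see that
\[
H(E;w)+(-1)^{|E\cap P|}H^*(E;-w)
\]
is the same for both layers. Now $\ol{q_m}=e^{-2\ii\vartheta}q_{-m}$, so $c_m^*(-w)=e^{-2\ii\vartheta}c_{-m}(w)$. Reversing the cycles gives $H^*(E;-w)=e^{-2\ii\vartheta|E|}H(E;w)$. Since $1\pm e^{-2\ii\vartheta|E|}\neq0$, the cycle sums agree, and Lemma \ref{rigid} gives \eqref{concl}. As above, $f=0$ because both layers are arrays of inclusions, and $y_3=0$ on a mirror.
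\end{proof}

By Section 2.2, the translations and signs in Theorem \ref{main} cannot be removed.

\section{Local Perturbations of an Unknown Periodic Layer}

We now consider a free standing periodic layer $n_p$ and a damaged layer $n\in L^\infty(\R^3)$, both with nonnegative imaginary part, such that $p:=k^2(n-n_p)$ is supported in an open ball $B$. We enlarge $h$ so that $\ol B\subset\{|s|<h\}$. The notation of the previous sections refers to $n_p$, and Assumptions \ref{A1} and \ref{A2} are dropped. As in \cite{CHN}, the lattice is known, so $\cI=\Gamma^*$, but $n_p$ is not. We also assume, as there, that the direct problem is well posed.

\begin{asp}\label{A3}
For every ball $B$ as above, the strong limit $\cR:=\lim_{\varepsilon\downarrow0}(-\Delta-k^2n_p-\ii\varepsilon)^{-1}$ exists as an operator on $L^2(B)$, and $1-\cR p$ is invertible on $L^2(B)$.
\end{asp}

See \cite{KoL} for the well-posedness of locally perturbed layers that absorb on an open set. We use only that $\cR$ is determined by $n_p$, that it is a right inverse of $-\Delta-k^2n_p$ in $B$, and that it is symmetric for the pairing $(u,v):=\int_Buv\dd x$.

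Let $u_j^\pm(\sigma)\in L^2(B)$ be the function \eqref{field} with coefficients $W\varphi_j^\pm$. It depends holomorphically on $\sigma$ and belongs to
\[
\mathcal N:=\{u\in L^2(B):\ \Delta u+k^2n_pu=0\text{ in }B\}.
\]
Writing $\sigma+j:=(\xi+j,(\gamma_{l+j})_l)$, we have $u_j^\pm(\sigma)=u_0^\pm(\sigma+j)$. At a physical point $\sigma$, the total field of the damaged layer in $B$ is $(1-\cR p)^{-1}u_0^+(\sigma)$. Above the layer it consists of the field of the healthy layer, which contains the specular wave of amplitude $r$, and of a diffuse wave radiated by the defect. By reciprocity, the plane wave amplitude of the diffuse wave in the direction opposite to the incident direction $\sigma'$ is, up to an explicit nonzero factor,
\[
A(\sigma,\sigma'):=\big(\cT u_0^+(\sigma),u_0^+(\sigma')\big),\qquad\cT:=p(1-\cR p)^{-1}.
\]
We take this formula as the definition of the \emph{diffuse far field pattern}. The operator $\cT$ is symmetric. Note also that
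\begin{equation}\label{v0}
v\in L^2(B),\ \ \Delta v+k^2nv=0\quad\Longrightarrow\quad v_0:=v-\cR pv\in\mathcal N\ \text{ and }\ \cT v_0=pv .
\end{equation}
Below, $\cS^\circ$ is the set where $W$ exists for the backgrounds under consideration. If $\sigma,\sigma^m\in\cS^\circ$ and $\varphi\in\mathcal H$, then \eqref{K} and \eqref{res} give
\begin{equation}\label{star}
W(\sigma)\varphi-W(\sigma^m)\varphi=\frac1{2\gamma_m}\sum_\pm\pair{\varphi_m^\mp}{T(\sigma^m)\varphi}\,W(\sigma)\varphi_m^\pm ,
\end{equation}
where $\gamma_m$ and $\varphi_m^\pm$ are taken at $\sigma$. The choice $\varphi=\varphi_m^-(\sigma)=\varphi_m^+(\sigma^m)$ yields
\begin{equation}\label{flip}
u_m^+(\sigma^m)=\lambda^+u_m^+(\sigma)+\lambda^-u_m^-(\sigma),
\end{equation}
with holomorphic coefficients. Along the sequence of Lemma \ref{far} with $F\ni m$ we have $\lambda^+\to0$ and $\lambda^-\to1$. In particular $\lambda^-\neq0$ on a dense set.

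\begin{lemma}\label{runge}
The functions $u_0^+(\sigma)$, $\sigma\in\cS^\circ$, span a dense subspace of $\mathcal N$.
\end{lemma}

\begin{proof}
Let $\psi\in L^2(B)$, extended by zero, satisfy $(\psi,u_0^+(\sigma))=0$ for all $\sigma\in\cS^\circ$. By shifting $\sigma$, by \eqref{flip} and by continuity, $(\psi,u_j^\pm(\sigma))=0$ for all $j$. Take a physical point of $\cS^\circ$ over $\xi\in\R^2$, and define $\psi_\xi\in\mathcal H$ by $(\psi_\xi)_l(s):=\widehat\psi(-\xi-l,s)$, where the hat is the Fourier transform in $\ol x$. Put $\Psi:=W^{\mathsf T}\psi_\xi$ and $v:=G\Psi$. Then
\[
(\gamma_l^2-\partial_s^2)v_l=\Psi_l=(\psi_\xi+q^{\mathsf T}v)_l,\qquad\pair{\Psi}{\varphi_l^\pm}=(\psi,u_l^\pm)=0 .
\]
The second relation says that $v_l\in H_0^2(-h,h)$.

For $z\in H_0^1(-h,h)$ and $a\in\C$ we have $\|(\partial_s-a)z\|\ge\max\big(|\Re a|,\frac1{2h}\big)\|z\|$. For $\nu>0$, apply this to the two factors of $(\partial_s-\nu-\gamma_l)(\partial_s-\nu+\gamma_l)$. Since $\Re\gamma_l\ge0$, we obtain $\|e^{\nu s}v\|\le\frac{2h}\nu\|e^{\nu s}\Psi\|$. With $\nu>4h\|q\|_\infty$ the term $q^{\mathsf T}v$ is absorbed, so $\|v\|\le C\|\psi_\xi\|$ with $C$ independent of $\xi$.

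Letting $\xi$ run over almost all of a fundamental domain of $\Gamma^*$, we can therefore define $V\in L^2(\R^3)$ by $\widehat V(-\xi-l,s):=v_l(s)$ for $|s|<h$, and $V:=0$ for $|s|>h$. It satisfies $-(\Delta+k^2n_p)V=\psi$ in $\R^3$. By unique continuation $V$ vanishes outside $B$, so $V\in H_0^2(B)$. Hence $(\psi,u)=0$ for all $u\in\mathcal N$.
\end{proof}

We recall two facts from \cite{SU} about bounded indices in $B$. For large $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$, the equation $\Delta v+k^2nv=0$ has a solution $v=e^{\zeta\cdot x}(1+\eta)$ with $\|\eta\|_{L^2(B)}=O(|\zeta|^{-1})$. Moreover, a bounded function that is orthogonal to all products of solutions for two given indices vanishes.

\begin{lemma}\label{indep}
If $p\neq0$, the functions $A(\sigma,\cdot)$ and $A(\sigma^0,\cdot)$ on $\cS^\circ$ are linearly independent for all $\sigma$ in a dense open subset of $\cS$.
\end{lemma}

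\begin{proof}
By analyticity it suffices to find one such $\sigma$. Suppose that there is none. Fix a real unit vector $w$ and take $\sigma_\tau$ from Lemma \ref{far}. By Lemma \ref{runge}, \eqref{v0} and the symmetry of $\cT$, there are unit vectors $(a_\tau,b_\tau)\in\C^2$ such that
\begin{equation}\label{dep}
\int_Bp\,\big(a_\tau u_0^+(\sigma_\tau)+b_\tau u_0^+(\sigma_\tau^0)\big)v\dd x=0
\end{equation}
for all solutions $v\in L^2(B)$ of $\Delta v+k^2nv=0$. We may assume that $(a_\tau,b_\tau)\to(a,b)$. Since $W\to1$ and $\beta-\tau\to0$, the two fields in \eqref{dep} are $e^{-\tau w\cdot\ol x}(e^{\pm\ii\tau s}+o(1))$, with remainders small in $L^2(B)$.

Let $\zeta_0\in\C^3$ satisfy $\zeta_0\cdot(w,-\ii)=0$. It is tangent at $(w,-\ii)$ to the cone $\zeta\cdot\zeta=0$, so this cone contains points $\zeta=\tau(w,-\ii)+\zeta_0+o(1)$. Inserting the corresponding solutions in \eqref{dep} and using the Riemann--Lebesgue lemma, we get $a\int pe^{\zeta_0\cdot x}\dd x=0$. The same holds with $b$ and $(w,\ii)$. Thus, for every $w$, the entire function $\zeta_0\mapsto\int pe^{\zeta_0\cdot x}\dd x$ vanishes on one of the planes $\zeta_0\cdot(w,\pm\ii)=0$. Each homogeneous part of its Taylor series then has infinitely many distinct linear factors and so vanishes. This contradicts $p\ne0$.
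\end{proof}

\begin{theorem}\label{defect}
Let $n$ and $\wt n$ be local perturbations of $\Gamma$-periodic layers $n_p$ and $\wt n_p$, both satisfying Assumption \ref{A3}, and suppose that $n\neq n_p$. Let $U,U'\subset\{|\xi|<k\}$ be open and nonempty. If $r=\wt r$ on $U$ and $A=\wt A$ at the physical points over $U\times U'$, then $n_p=\wt n_p$ and $n=\wt n$.
\end{theorem}

\begin{proof}
Take a ball $B$ that contains both defects. Applying Lemma \ref{cont} in each variable gives $A=\wt A$ on $\cS^\circ\times\cS^\circ$.

Let $0\ne m\in\Gamma^*$. We use \eqref{star} with $\varphi=\varphi_0^+$ and eliminate $u_m^-(\sigma)$ by means of \eqref{flip}. Where $\lambda^-\ne0$, this gives
\[
u_0^+(\sigma)-u_0^+(\sigma^m)=a(\sigma)u_m^+(\sigma)+b(\sigma)u_m^+(\sigma^m)
\]
with holomorphic coefficients, the first of which satisfies
\begin{equation}\label{coef}
2\gamma_ma(\sigma)=\pair{\varphi_m^-}{T(\sigma^m)\varphi_0^+}-\frac{\lambda^+}{\lambda^-}\pair{\varphi_m^+}{T(\sigma^m)\varphi_0^+}.
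\end{equation}
Consequently
\[
A(\sigma,\cdot)-A(\sigma^m,\cdot)=a(\sigma)A(\sigma+m,\cdot)+b(\sigma)A\big((\sigma+m)^0,\cdot\big),
\]
and the same identity holds with $\wt a$ and $\wt b$. By Lemma \ref{indep}, $a=\wt a$ on a dense set, hence wherever both are defined. Along the sequence of Lemma \ref{far} with $F=\{0,m\}$, the right side of \eqref{coef} tends to $c_m(w)$. Therefore $Q_m=\wt Q_m$ on $[-|m|,|m|]$, and so $q_m=\wt q_m$. Lemma \ref{mean} gives $q_0=\wt q_0$. Thus $n_p=\wt n_p$ and $\cR=\wt\cR$.

By Lemma \ref{runge} we now have $(\cT v_0,\wt v_0)=(v_0,\wt\cT\wt v_0)$ for all $v_0,\wt v_0\in\mathcal N$. Let $v,\wt v\in L^2(B)$ be solutions for the indices $n$ and $\wt n$. Using \eqref{v0} and the symmetry of $\cR$, we find
\[
0=(pv,\wt v-\cR\wt p\,\wt v)-(v-\cR pv,\wt p\,\wt v)=\int_B(p-\wt p)\,v\wt v\dd x .
\]
The result of \cite{SU} recalled above gives $p=\wt p$.
\end{proof}

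We close with the limits of these results. They concern exact data and rest on analytic continuation, so they give no useful stability estimate. Theorem \ref{main} does not cover line gratings or their finite superpositions, for which Step 3 in the proof of Lemma \ref{rigid} fails. We do not know whether Assumption \ref{A2} can be removed, or whether the function $f$ in part (ii) must vanish for layers that are not arrays of inclusions. The dimension three is used in an essential way, since in the plane $w$ takes only the values $\pm1$.

\begin{thebibliography}{99}

\bibitem{BKT} D.~B\"attig, H.~Kn\"orrer and E.~Trubowitz. A directional compactification of the complex Fermi surface. \emph{Compositio Math.}, 79:205--229, 1991.

\bibitem{BHJ} Y.~Boukari, H.~Haddar and N.~Jenhani. Analysis of sampling methods for imaging a periodic layer and its defects. \emph{Inverse Problems}, 39:055001, 2023.

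\bibitem{BPW} B.~M.~Brown, R.~A.~Peacock and R.~Weikard. A local Borg--Marchenko theorem for complex potentials. \emph{J. Comput. Appl. Math.}, 148:115--131, 2002.

\bibitem{CHN} F.~Cakoni, H.~Haddar and T.-P.~Nguyen. New interior transmission problem applied to a single Floquet--Bloch mode imaging of local perturbations in periodic media. arXiv:1807.11828, 2018.

\bibitem{ChH} H.~Chen and G.~Hu. Determination of a bi-periodic refractive index for the Helmholtz equation. arXiv:2611.15588, 2026.

\bibitem{Fad} L.~D.~Faddeev. Increasing solutions of the Schr\"odinger equation. \emph{Dokl. Akad. Nauk SSSR}, 165:514--517, 1965.

\bibitem{Fur} T.~Furuya. The factorization and monotonicity method for the defect in an open periodic waveguide. arXiv:1907.10670, 2019.

\bibitem{HN} H.~Haddar and T.-P.~Nguyen. Sampling methods for reconstructing the geometry of a local perturbation in unknown periodic layers. \emph{Comput. Math. Appl.}, 74:2831--2855, 2017.

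\bibitem{HYZ} G.~Hu, J.~Yang and B.~Zhang. An inverse electromagnetic scattering problem for a bi-periodic inhomogeneous layer on a perfectly conducting plate. arXiv:1003.3068, 2010.

\bibitem{Kir} A.~Kirsch. Uniqueness theorems in inverse scattering theory for periodic structures. \emph{Inverse Problems}, 10:145--152, 1994.

\bibitem{KoL} A.~Konschin and A.~Lechleiter. Reconstruction of a local perturbation in inhomogeneous periodic layers from partial near field measurements. arXiv:1901.04451, 2019.

\bibitem{Lev} B.~Ya.~Levin. \emph{Lectures on Entire Functions}. American Mathematical Society, 1996.

\bibitem{Lip} W.~N.~Lipscomb. Relative phases of diffraction maxima by multiple reflection. \emph{Acta Cryst.}, 2:193--194, 1949.

\bibitem{Loe} R.~Loewy. Principal minors and diagonal similarity of matrices. \emph{Linear Algebra Appl.}, 78:23--64, 1986.

\bibitem{Nac} A.~Nachman. Reconstructions from boundary measurements. \emph{Ann. of Math.}, 128:531--576, 1988.

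\bibitem{Nov} R.~G.~Novikov. Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$. \emph{Funct. Anal. Appl.}, 22:263--272, 1988.

\bibitem{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, github.com/openai/math, 2026.

\bibitem{Ram} A.~G.~Ramm. Recovery of the potential from fixed-energy scattering data. \emph{Inverse Problems}, 4:877--886, 1988.

\bibitem{SU} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125:153--169, 1987.

\bibitem{Tho} L.~E.~Thomas. Time dependent approach to scattering from impurities in a crystal. \emph{Comm. Math. Phys.}, 33:335--343, 1973.

\bibitem{XHZZ} X.~Xu, G.~Hu, B.~Zhang and H.~Zhang. Uniqueness in inverse diffraction grating problems with infinitely many plane waves at a fixed frequency. \emph{SIAM J. Appl. Math.}, 83:302--326, 2023.

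\end{thebibliography}
\end{document}
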